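\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\begin{document}
\title{Regular systems of weights and virtual Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is an open problem whether the Poincar\'e polynomial of a regular system of weights has non-negative coefficients when no isolated singularity has those weights. We prove that it does, in any number of variables, if some polynomial with the given weights has a one-dimensional critical locus. This settles the problem for all systems of at most six weights.
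\end{abstract}
\maketitle

\section{The Poincar\'e polynomial of a system of weights}
A \emph{system of weights} is a list $W=(a_1,\dots,a_n;d)$ of integers with $0<a_i<d$. It is \emph{regular} if
\[
\chi_W(t)=\prod_{i=1}^n\frac{t^{a_i}-t^d}{1-t^{a_i}}=\sum_k\rho_kt^k
\]
is a polynomial. Counting cyclotomic factors, this says that
\begin{equation}\label{eq!reg}
\#\{i: m\mid a_i\}\le\#\{i: m\mid d-a_i\}\quad\text{for every }m\ge2.
\end{equation}
For example, give $x_i$ the weight $a_i$, and suppose that $f\in\C[x_1,\dots,x_n]$ has degree $d$ and an isolated singularity. Then $\chi_W$ is a shift of the Hilbert series of the Jacobian ring of $f$, so $W$ is regular and every $\rho_k$ is non-negative.

Every regular system of three weights comes from an isolated singularity; see Saito~\cite{KSaito}. Ivlev's system $(1,24,33,58;265)$, recorded in~\cite{AGV}, is regular but does not, and yet its coefficients are non-negative too. Whether $\rho_k\ge0$ for every regular system is one of the questions raised by Hertling and Zilke~\cite{HZ}; see also Hertling and Mase~\cite{HM}. The usual way to prove that a product of this shape is non-negative is to find a regular sequence with the degrees of the numerator, as in~\cite{GLY,YZ}. That cannot help here: by the proof of Proposition~\ref{prop!defect}, such a sequence exists only when the isolated singularity does.

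We measure the failure by the \emph{defect} $\delta(W)$, the dimension of the critical locus of a general polynomial of degree $d$. It can be read off the weights (\S\ref{sec!defect}), and the classical case is $\delta(W)=0$.

\begin{thm}\label{thm!main}
Let $W$ be a regular system of any number of weights. If $\delta(W)\le1$ then the coefficients of $\chi_W$ are non-negative.
\end{thm}

\begin{thm}\label{thm!six}
The coefficients of $\chi_W$ are non-negative for every regular system of at most six weights.
\end{thm}

The proof reads the $\rho_k$ as the Hodge numbers that a certain weighted hypersurface $X$ would have if it were quasismooth. When $\delta(W)=1$, this $X$ fails to be quasismooth at finitely many points, and they cannot be removed by varying its equation. Regularity allows us to copy these points onto a hypersurface of much higher degree, where they can be removed. The vanishing cohomology of that smoothing surjects onto the only cohomology group of $X$ that counts with the wrong sign. This gives a formula for $\rho_k$ as a dimension (Theorem~\ref{thm!formula}).

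The individual tools are familiar. The cohomology of a complete intersection with isolated singularities is compared with that of a smooth one by Dimca~\cite{Dimca}, and the difference between virtual and actual Hodge genera is localised by Cappell, Maxim, Sch\"urmann and Shaneson~\cite{CMSS}. Placing a singular germ on a hypersurface of high degree is the device of Scherk~\cite{Scherk}, following Brieskorn.

We expect that $\rho_k\ge0$ for all regular systems, but our argument does not reach that far: the problem remains open for seven or more weights and defect at least two. We work over $\C$ throughout.

\section{Weights and virtual hypersurfaces}
\subsection{The defect}\label{sec!defect}
For $J\subset\{1,\dots,n\}$, let $\sg J$ be the additive monoid generated by the $a_j$ with $j\in J$, and set
\[
K(J)=\{i: d-a_i\in\sg J\}.
\]
If $d\notin\sg J$ then $K(J)$ is disjoint from $J$. We write $O_J\subset\C^n$ for the torus on which exactly the coordinates in $J$ are non-zero. The next statement is the usual criterion for an isolated singularity~\cite{Kou}, \cite[Theorem~8.1]{IF}, with the dimensions recorded.

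\begin{prop}\label{prop!defect}
$\delta(W)=\max\{\#J-\#K(J): d\notin\sg J\}$.
\end{prop}

\begin{proof}
Let $f$ be general. Its critical points lie on $f=0$ by Euler's formula. If $d\in\sg J$ then $f$ restricts to a general member of a free linear system on $O_J$, and by Bertini's theorem it has no critical point there. If $d\notin\sg J$ then the derivatives $\partial_if$ with $i\in K(J)$ restrict to independent general members of free linear systems on $O_J$, so their common zeros have dimension at most $\#J-\#K(J)$. Conversely, every form of degree $d-a_i$ with $i\notin K(J)$ vanishes on the closure $\C^J$ of $O_J$. So any forms of degrees $d-a_1,\dots,d-a_n$ have a common zero locus of dimension at least $\#J-\#K(J)$.
\end{proof}

\begin{eg}\label{eg!ivlev}
In Ivlev's system $(1,24,33,58;265)$, the subset $J=\{2,3\}$ has $K(J)=\{1\}$. The polynomial
\[
f=x_1(x_2^{11}+x_3^8)+x_1^{265}+x_3x_4^4
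\]
is critical exactly along the curve $x_1=x_4=x_2^{11}+x_3^8=0$, so the defect is one. At the corresponding point, the surface $f=0$ in $\PP(1,24,33,58)$ is the quotient of $x_1w+x_4^4=0$ by $\mu_3$, acting with weights $1,0,1$ on $x_1,w,x_4$. Adding a multiple of $x_4$ smooths this germ equivariantly. The term required is the Laurent monomial $x_4x_2^{10}x_3^{-1}$, and no polynomial of degree $265$ can take its place, since $207$ is not a non-negative combination of $24$ and $33$.
\end{eg}

\subsection{The coefficients as Hodge numbers}
Let $W$ be regular with $n\ge3$. To separate the coefficients $\rho_k$, we add two variables $u_1,u_2$ of weight one. Set $\PP=\PP(a_1,\dots,a_n,1,1)$, and let $\Gamma=\mu_d\times\mu_d$ act on $u_1,u_2$ by its two standard characters $\gamma_1,\gamma_2$, fixing the $x_i$. All Euler characteristics take values in the representation ring $R(\Gamma)$.

\begin{defn}
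A hypersurface $X\subset\PP$ is \emph{admissible} if it is defined by a $\Gamma$-invariant form and is quasismooth outside a finite subset $\Sigma$ of $\{u_1=u_2=0\}$.
\end{defn}

Such an $X$ is normal of dimension $n$. Its Hodge numbers are collected in the classes
\[
e^p(X)=\sum_i(-1)^i\bigl[\Gr_F^pH^i(X,\C)\bigr].
\]
Suppose that $X$ has equation $F$ of degree $D$, and let $\cX\subset\cP$ be the quotient stacks with coarse spaces $X\subset\PP$. Wedge product with $dF$ gives a complex
\[
\Lambda^p=\bigl[\cO(-pD)\to\Omega^1_{\cP}(-(p-1)D)\to\cdots\to\Omega^p_{\cP}\bigr]\big|_{\cX}
\]
in degrees $-p,\dots,0$, which resolves $\Omega^p_{\cX}$ away from $\Sigma$. We define the \emph{virtual} classes
\[
v^p(D)=(-1)^p\chi(\cX,\Lambda^p).
\]
They depend only on $D$, since the classes of the terms of $\Lambda^p$ in the $K$-theory of $\cP$ do.

\begin{prop}\label{prop!virtual}
For $0\le p\le n$ we have $v^p(d)=1+(-1)^nR_{n+1-p}$, where
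\[
R_j=\sum_{l_1,l_2=1}^{d-1}\rho_{jd-l_1-l_2}\,\gamma_1^{l_1}\gamma_2^{l_2}.
\]
\end{prop}

\begin{proof}
We take traces, so that $\gamma_1,\gamma_2$ become $d$th roots of unity. Write $z_1,\dots,z_{n+2}$ for $t^{a_1},\dots,t^{a_n},\gamma_1t,\gamma_2t$. Since $\gamma_i^d=1$, the function
\[
R(t)=\prod_{i=1}^{n+2}\frac{z_i-t^d}{1-z_i}=\chi_W(t)\sum_{l_1,l_2=1}^{d-1}\gamma_1^{l_1}\gamma_2^{l_2}t^{l_1+l_2}
\]
is a polynomial, and $R_j$ is its coefficient of $t^{jd}$.

Let $t$ also stand for the class of $\cO(-1)$. By the standard description of $H^0$ and $H^{n+1}$ of line bundles on $\cP$, the Euler characteristic of a Laurent polynomial $g(t)$ is the constant term of $g/\prod(1-z_i)$ expanded at $0$, minus its constant term expanded at $\infty$. This is minus the sum of the residues of $g/\prod(1-z_i)\cdot dt/t$ on the unit circle. The Euler sequence gives $[\Omega^1_{\cP}]=\sum z_i-1$. So for small $s\ne0$,
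\[
\sum_{p\ge0}v^p(d)s^p=-\sum_{|t|=1}\Res\Phi\,\frac{dt}t,
\quad\text{where }\Phi=\frac{1-t^d}{(1-s)(1-st^d)}\prod_{i=1}^{n+2}\frac{1-sz_i}{1-z_i}.
\]
The right side is the sum of the remaining residues. Those at $0$ and $\infty$ add up to $(1-s^{n+1})/(1-s)$. At a root of $t^d=1/s$ the product equals $(-s)^{n+2}R(t)$, and the residue is $(-1)^ns^{n+1}R(t)/d$. Summing over the $d$ roots gives $(-1)^n\sum_jR_js^{n+1-j}$.
\end{proof}

Write $H^i_0(X)$ for the cokernel of $H^i(\PP,\Q)\to H^i(X,\Q)$, with its mixed Hodge structure.

\begin{thm}\label{thm!formula}
Let $W$ be regular with $n\ge3$, and let $f$ be a polynomial of degree $d$ whose critical locus has dimension at most one. Let $X\subset\PP$ be the hypersurface $f+u_1^d+u_2^d=0$. Then there is a $\Gamma$-equivariant surjection of mixed Hodge structures $V\to H^{n+1}_0(X)$, with kernel $V_0$ say, such that
\[
R_{n+1-p}=\bigl[\Gr^p_FH^n_0(X)\bigr]+\bigl[\Gr^p_FV_0\bigr]\quad\text{for }0\le p\le n.
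\]
\end{thm}

We prove this in \S\ref{sec!smooth}.

\begin{proof}[Proof of Theorem~\ref{thm!main}]
If $d=2$ then $\chi_W=t^n$, so let $d\ge3$. Choose $f$ with critical locus of dimension at most one. Appending variables $x,x'$ of weights $1,d-1$, and adding $xx'$ to $f$, multiplies $\chi_W$ by $t^d$ and does not change the critical locus. So we may assume $n\ge3$.

Only $0<k<nd$ can have $\rho_k\ne0$. As $d\ge3$, the sums $l_1+l_2$ take every value from $2$ to $d+1$, so $k=jd-l_1-l_2$ for some $1\le j\le n+1$ and $1\le l_1,l_2\le d-1$. Then $\rho_k$ is the multiplicity of $\gamma_1^{l_1}\gamma_2^{l_2}$ in $R_j$, and $R_j$ is the class of a representation by Theorem~\ref{thm!formula}.
\end{proof}

\section{Smoothing in higher degree}\label{sec!smooth}
\subsection{Local contributions}
Let $X$ be admissible and $P\in\Sigma$. Choose a coordinate $x_i$ that does not vanish at $P$, and a point $\xi$ over $P$ in the affine chart $\C^{n+1}=\{x_i=1\}$. Its stabiliser in $\mu_{a_i}\times\Gamma$ has the form $G_P\times\Gamma$. The equation of $X$ restricts to a semi-invariant function with an isolated singularity at $\xi$. We call this embedded hypersurface germ, with its action of $G_P\times\Gamma$, the \emph{local model} of $X$ at $P$. Its quotient by $G_P$ is the germ of $X$.

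\begin{lem}\label{lem!local}
If $X$ is admissible of degree $D$ then $v^p(D)-e^p(X)=\sum_{P\in\Sigma}\lambda^p(P)$, where $\lambda^p(P)\in R(\Gamma)$ depends only on the equivariant analytic type of the local model at $P$. In particular $v^p(D)=e^p(X)$ if $X$ is quasismooth.
\end{lem}

\begin{proof}
Let $\underline\Omega^p_X$ be the $p$th Du Bois complex. We use two facts from~\cite{DB}: $e^p(X)=(-1)^p\chi(X,\underline\Omega^p_X)$ since $X$ is projective, and $\underline\Omega^p_X$ is the sheaf $\Omega_X^{[p]}$ of reflexive forms wherever $X$ has quotient singularities.

Let $C$ be either $\underline\Omega^p_X$ or the direct image of $\Lambda^p$ on $X$. In both cases $C$ agrees with $\Omega^{[p]}_X$ off $\Sigma$. By reflexivity this identification extends to a map $\mathcal H^0(C)\to\Omega^{[p]}_X$. Its kernel and cokernel, and the sheaves $\mathcal H^i(C)$ for $i\ne0$, have finite length, and $\chi(C)-\chi(\Omega^{[p]}_X)$ is a signed sum of their classes. Their stalks at $P$, as representations of $\Gamma$, are determined by the local model. Subtracting the two cases proves the lemma.
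\end{proof}

\subsection{Copying the singularities}
From now on $W$, $f$ and $X$ are as in Theorem~\ref{thm!formula}, and $F=f+u_1^d+u_2^d$. The cone over $X$ is singular exactly along the critical locus of $f$ in $u_1=u_2=0$, so $X$ is admissible. The following is where regularity is used geometrically.

\begin{prop}\label{prop!copy}
There is an admissible hypersurface $Y\subset\PP$, of some degree $D$, such that:
\begin{enumerate}
\item $Y$ is quasismooth outside $\Sigma$, and its local model at each $P\in\Sigma$ is isomorphic to that of $X$;
\item a general $\Gamma$-invariant hypersurface of degree $D$ is quasismooth.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\ell=d\,a_1\cdots a_n$. The points of $\Sigma$ are fixed by $\Gamma$, so there are $\Gamma$-invariant forms $\varphi_1,\dots,\varphi_r$, of one degree divisible by $\ell$, whose common zero set in $\PP$ is $\Sigma$. Fix $M\gg0$ and then $D\gg0$ with $D\equiv d\pmod\ell$. Let $q$ be a linear combination of the $x_i^{(D-d)/a_i}$ that vanishes at no point of $\Sigma$. We define $Y$ by
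\[
F'=qF+\varphi_1^MG_1+\cdots+\varphi_r^MG_r,
\]
where the $G_\nu$ are general $\Gamma$-invariant forms of degree $D'=D-M\deg\varphi_1$. Note that $D'$ is large and $D'\equiv d\pmod\ell$.

Consider the torus $O_J\subset\C^{n+2}$ of a non-empty set $J$ of coordinates, and remove from it the cone over $\Sigma$. Some $\varphi_\nu$ is non-zero at each remaining point. Let $m$ be the greatest common divisor of the weights in $J$.

Suppose that $m\mid d$. Then there is a $\Gamma$-invariant monomial of degree $D'$ in the variables of $J$: take $u_i^{D'}$ if $u_i\in J$, and otherwise use the fact that $D'$ is a large multiple of $m$. So the forms $F'$ have no base point on this stratum, and by Bertini's theorem the cone over $Y$ is smooth along it.

Suppose that $m\nmid d$. Then $J$ contains neither $u_i$, and $F$ and all the $G_\nu$ vanish on $O_J$. By~\eqref{eq!reg} there are at least $\#J$ indices $i$ with $m\mid d-a_i$, none of them in $J$. For each of these, $D'-a_i\in\sg J$, since it is a large multiple of $m$. Hence at any point of the stratum the equations $\partial_iF'=0$ impose at least $\#J$ independent affine linear conditions on $(G_1,\dots,G_r)$. The stratum has dimension $\#J-1$ in $\PP$, so for general $G_\nu$ they hold nowhere on it.

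Thus $Y$ is quasismooth outside $\Sigma$. The same two cases, applied to a general invariant form of degree $D$, prove (2).

It remains to compare the local models at $P\in\Sigma$. In the chart, $h=qF$ has an isolated critical point at $\xi$, and $h'=F'-qF$ lies in $\mathfrak m_\xi^M$. Both are semi-invariant with the same character. For $M$ large, the usual proof of finite determinacy gives vector fields $\theta_\tau$, vanishing at $\xi$, with $\theta_\tau(h+\tau h')=-h'$ for $0\le\tau\le1$. Averaging $\theta_\tau$ over $G_P\times\Gamma$ preserves this equation. The flow of the averaged fields is an equivariant isomorphism between the germs $h=0$ and $h+h'=0$.
\end{proof}

\begin{prop}\label{prop!vanishing}
There is a mixed Hodge structure $V$ with an action of $\Gamma$, and an equivariant surjection of mixed Hodge structures $V\to H^{n+1}_\Sigma(X,\Q)$, such that
\[
v^p(d)-e^p(X)=(-1)^n\bigl[\Gr^p_FV\bigr]\quad\text{for all }p.
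\]
\end{prop}

\begin{proof}
Let $G$ be a general invariant form of degree $D$, and let $Y_\tau$ be the hypersurface $F'+\tau G=0$. By Proposition~\ref{prop!copy} it is quasismooth for small $\tau\ne0$. Let $\psi$ and $\phi$ be the nearby and vanishing cycles of the constant sheaf for this projective family. By Saito's theory~\cite{MSaito}, the triangle
\begin{equation}\label{eq!triangle}
\Q_Y\to\psi\to\phi\to\Q_Y[1]
\end{equation}
comes from the derived category of mixed Hodge modules, and $H^i(Y,\psi)$ carries the limit mixed Hodge structure. In particular $\Gr^p_FH^i(Y,\psi)$ and $\Gr^p_FH^i(Y_\tau)$ have the same class in $R(\Gamma)$.

Away from $\Sigma$ the family is locally a finite quotient of a smooth family, so $\phi$ is supported on $\Sigma$. At $P\in\Sigma$ it is the quotient by $G_P$ of a smoothing of the local model. The Milnor fibre $M_P$ of a smoothing of an isolated hypersurface singularity of dimension $n$ is homotopy equivalent to a bouquet of $n$-spheres~\cite{Looijenga,Milnor}. So $\phi$ has cohomology only in degree $n$, and we set
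\[
V=H^n(Y,\phi)=\bigoplus_{P\in\Sigma}H^n(M_P,\Q)^{G_P}.
\]
Lemma~\ref{lem!local} and the cohomology sequence of~\eqref{eq!triangle} give
\[
v^p(d)-e^p(X)=v^p(D)-e^p(Y)=e^p(Y_\tau)-e^p(Y)=(-1)^n\bigl[\Gr^p_FV\bigr].
\]

Now take cohomology of~\eqref{eq!triangle} with supports in $\Sigma$. This gives an exact sequence of mixed Hodge structures
\[
V\to H^{n+1}_\Sigma(Y,\Q)\to H^{n+1}_\Sigma(Y,\psi)=\bigoplus_{P\in\Sigma}H^{n+1}_c(M_P,\Q)^{G_P}.
\]
The last group is zero, because $H^{n+1}_c(M_P,\Q)\cong H_{n-1}(M_P,\Q)=0$. Finally, the mixed Hodge structure on the local cohomology of an isolated singularity depends only on the analytic germ, functorially for isomorphisms~\cite{Steenbrink}. Applying this to the local models and taking $G_P$-invariants identifies $H^{n+1}_\Sigma(Y,\Q)$ with $H^{n+1}_\Sigma(X,\Q)$.
\end{proof}

\subsection{The cohomology of the singular hypersurface}
\begin{lem}\label{lem!lefschetz}
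$H^i_0(X)=0$ for $i\ne n,n+1$, and $H^{n+1}_\Sigma(X,\Q)\to H^{n+1}_0(X)$ is surjective.
\end{lem}

\begin{proof}
We use rational coefficients. The cohomology of $\PP$ is spanned by the powers of an ample class, so it injects into that of $X$ in degrees at most $2n$. The complement $\PP\setminus X$ is an affine rational homology manifold of dimension $n+1$, so $H^i_c(\PP\setminus X)=0$ for $i\le n$. Hence $H^i(\PP)=H^i(X)$ for $i<n$.

The open set $U=X\setminus\Sigma$ is a rational homology manifold too. The links of the local models are $(n-2)$-connected~\cite{Milnor}, so $H^i_\Sigma(X)=0$ for $i<n$, and $H^i(U)=H^i(X)$ for $i\le n-2$. Thus for $n+2\le i\le2n$ the group $H^i(X)=H^i_c(U)$ is dual to $H^{2n-i}(U)=H^{2n-i}(\PP)$, and $H^i_0(X)=0$.

Since $n\ge3$, the group $H^{n+1}(U)$ is dual to $H^{n-1}_c(U)=H^{n-1}(\PP)$. Complementary powers of the ample class pair non-trivially on $X$, so $H^{n+1}(\PP)\to H^{n+1}(U)$ is surjective. The last claim follows from the exact sequence $H^{n+1}_\Sigma(X)\to H^{n+1}(X)\to H^{n+1}(U)$.
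\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!formula}]
By Lemma~\ref{lem!lefschetz}, for $0\le p\le n$,
\[
e^p(X)=1+(-1)^n\bigl([\Gr^p_FH^n_0(X)]-[\Gr^p_FH^{n+1}_0(X)]\bigr).
\]
With Propositions~\ref{prop!virtual} and~\ref{prop!vanishing} this gives
\[
R_{n+1-p}=[\Gr^p_FH^n_0(X)]+[\Gr^p_FV]-[\Gr^p_FH^{n+1}_0(X)].
\]
The composite $V\to H^{n+1}_\Sigma(X,\Q)\to H^{n+1}_0(X)$ is surjective, and $\Gr^p_F$ is exact on mixed Hodge structures.
\end{proof}

\section{Six weights and other systems}
\subsection{Reduced systems}
Let $W$ be regular. By~\eqref{eq!reg}, every index $i$ has a \emph{target}: an index $j$ with $a_i\mid d-a_j$. A weight $d/2$ contributes the factor $t^{d/2}$ to $\chi_W$. A weight $a_i>d/2$ has a target of weight $d-a_i$, and the two together contribute $t^d$. If all the weights are divisible by $g$ then so is $d$, and dividing through replaces $t^g$ by $t$. So in studying the signs of the $\rho_k$ we may assume that $W$ is \emph{reduced}: all weights are less than $d/2$, and they have no common factor. Theorem~\ref{thm!six} now follows from Theorem~\ref{thm!main} and the next result.

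\begin{thm}\label{thm!defectsix}
A reduced regular system of at most six weights has defect at most one.
\end{thm}

By Proposition~\ref{prop!defect}, we must rule out a set $J$ with $d\notin\sg J$ and $\#J\ge\#K(J)+2$. The set $K(J)$ is disjoint from $J$, and contains all the targets of members of $J$. Passing to a subset if necessary, there are two cases: $(\#J,\#K(J))=(3,1)$ and $(4,2)$. We exclude them in \S\ref{sec!three} and \S\ref{sec!four}.

Suppose that $d\notin\sg J$ and that distinct $i,j\in J$ have a common target $y$. We write
\[
b=a_y,\qquad N=d-b,\qquad k_i=N/a_i,\qquad g_{ij}=\gcd(a_i,a_j)=N/\lcm(k_i,k_j).
\]
A \emph{companion} of the pair $\{i,j\}$ is an index $z\ne y$ with $a_z\equiv d\pmod{g_{ij}}$. If three indices $1,2,3$ have the target $y$ then
\begin{equation}\label{eq!lcm}
\lcm(g_{13},g_{23})=N/\lcm\bigl(\gcd(k_1,k_2),k_3\bigr).
\end{equation}

\begin{lem}\label{lem!pair}
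In this situation:
\begin{enumerate}
\item every multiple of $g_{ij}$ greater than $\lcm(a_i,a_j)-a_i-a_j$ lies in $\sg{i,j}$;
\item the pair has a companion, and no companion is $i$ or $j$;
\item if a companion $z$ is not in $K(J)$, for example if $z\in J$, then $k_i$ and $k_j$ are coprime and $a_z=b+\alpha a_i+\beta a_j$ for some integers $\alpha,\beta\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $L=\lcm(a_i,a_j)$, which divides $N$. By the symmetry of semigroups with two generators, a multiple $c$ of $g_{ij}$ lies outside $\sg{i,j}$ if and only if $L-a_i-a_j-c\in\sg{i,j}$. This gives (1). It shows too that $g_{ij}\nmid d$, so (2) follows from~\eqref{eq!reg} with $m=g_{ij}$. In (3), take $c=d-a_z$. Then $L>c>N/2$, so $L=N$, and $L-c=a_z-b$.
\end{proof}

\subsection{Three weights with one target}\label{sec!three}
Suppose that $J=\{1,2,3\}$ and $K(J)=\{y\}$. Lemma~\ref{lem!pair}(3) applies to every companion, so $k_1,k_2,k_3$ are pairwise coprime. Two pairs cannot share a companion $z$, since~\eqref{eq!lcm} would then put $z$ in $K(J)$. As $n\le6$, one of the three companions lies in $J$, and we may assume that
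\[
a_3=b+\alpha a_1+\beta a_2.
\]
The other two companions have weights
\[
c_1=b+\alpha_1a_1+\beta_1a_3\quad\text{and}\quad c_2=b+\alpha_2a_2+\beta_2a_3,
\]
all six coefficients being positive integers. Both exceed $a_3$, so the weights of $W$ are exactly $a_1,a_2,a_3,b,c_1,c_2$. They are all divisible by $\gcd(a_1,a_2,a_3)$, which is therefore $1$. Thus $N=k_1k_2k_3$, and $a_i$ is a unit modulo $k_i$ and zero modulo the other two $k_j$. Also $\alpha_2<k_2$, since $c_2<d$.

The weight $c_1$ has a target, so $hc_1+w=d$ for some weight $w$ and integer $h\ge2$. This gives $h(\alpha_1a_1+a_3)<N$, and so
\[
h\alpha_1<k_1,\qquad h\alpha<k_1,\qquad h\beta<k_2.
\]
Modulo $k_2$ we have $d\equiv b\equiv c_1\equiv-\beta a_2$ and $c_2\equiv(\alpha_2-\beta)a_2$. Hence $w\equiv(h-1)\beta a_2$. This rules out $w=a_1,a_3,b,c_1$, and leaves two possibilities: $w=a_2$ with $h=2$ and $\beta=1$, or $w=c_2$ with $\alpha_2=h\beta$. Modulo $k_1$ we have $d\equiv c_2\equiv-\alpha a_1$ and $c_1\equiv(\alpha_1-\alpha)a_1$. So $\alpha=2\alpha_1$ in the first case and $\alpha=\alpha_1$ in the second. In short,
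\[
(\beta=1\text{ and }\alpha=2\alpha_1)\quad\text{or}\quad(\alpha_2>\beta\text{ and }\alpha_1=\alpha).
\]
The same argument for $c_2$ gives
\[
(\alpha=1\text{ and }\beta=2\alpha_2)\quad\text{or}\quad(\alpha_1>\alpha\text{ and }\alpha_2=\beta).
\]
Each of the four combinations is contradictory.

\subsection{Four weights with two targets}\label{sec!four}
Suppose that $J=\{1,2,3,4\}$ and $K(J)=\{y,y'\}$. These are all six indices. Set $N=d-a_y$ and $N'=d-a_{y'}$; both lie in $\sg J$, and each of $a_1,\dots,a_4$ divides one of them.

A common factor of $a_1,\dots,a_4$ divides $d$ by~\eqref{eq!reg}, so it divides all six weights and equals $1$. For $i\in J$ let $m_i$ be the greatest common divisor of the other three weights in $J$. It is coprime to $a_i$, and~\eqref{eq!reg} gives
\begin{equation}\label{eq!eps}
d\equiv\varepsilon_ia_i\pmod{m_i}\quad\text{with }\varepsilon_i\in\{0,1\}.
\end{equation}
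We take $\varepsilon_i=0$ if $m_i=1$, so that always $m_i\ge2\varepsilon_i$.

\subsubsection{Every $\gcd(a_i,a_j)$ divides both $N$ and $N'$}
Consider the series
\[
H(t)=\frac{(1-t^N)(1-t^{N'})}{\prod_{i\in J}(1-t^{a_i})}=\sum_kH_kt^k,
\]
and set $\kappa=N+N'-\sum_{i\in J}a_i$ and $\Delta=NN'/\prod_{i\in J}a_i$. The series is supported on $\sg J$, so $H_d=0$. Since $\kappa-d$ is less than both $N$ and $N'$, we have $H_{\kappa-d}\ge0$.

On the other hand $H(t)=t^\kappa H(1/t)$, so $H_d-H_{\kappa-d}$ is minus the sum of the residues of $H(t)t^{-d-1}dt$ on the unit circle. The double pole at $1$ contributes $\Delta(d-\kappa/2)$. By our assumption, the other poles are simple and lie at the non-trivial $m_i$th roots of unity. By~\eqref{eq!eps}, those for a given $i$ contribute
\[
\Delta a_i\sum_{\zeta^{m_i}=1,\ \zeta\ne1}\frac{\zeta^{-d}}{1-\zeta^{a_i}}=\Delta a_i\Bigl(\frac{m_i-1}2-\varepsilon_i\Bigr).
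\]
Adding up, we reach the contradiction
\[
0\ge H_d-H_{\kappa-d}=\Delta\Bigl(d-\frac{N+N'}2+\sum_{i\in J}a_i\Bigl(\frac{m_i}2-\varepsilon_i\Bigr)\Bigr)>0.
\]

So from now on we may assume that $\gcd(a_1,a_2)\nmid N'$. Then $a_1$ and $a_2$ divide $N$ and not $N'$, and the companions of $\{1,2\}$ lie in $J$. By Lemma~\ref{lem!pair}, $\lcm(a_1,a_2)=N$ and, say, $a_3>a_1+a_2$.

\subsubsection{The indices $3$ and $4$ have a common target}
Let $g=\gcd(a_3,a_4)$. We claim that $g\mid N$. This is clear if the common target is $y$. If it is $y'$, then $a_1$ and $a_2$ are too small to be the weight of a companion of $\{3,4\}$, so $y$ is one, and the claim follows again.

Since $g$ divides $\lcm(a_1,a_2)$ and is coprime to $\gcd(a_1,a_2)$, we have $g=m_1m_2$, with $m_1$ and $m_2$ coprime. By~\eqref{eq!eps}, $d-\varepsilon_1a_1-\varepsilon_2a_2$ is a multiple of $g$. It exceeds $d-a_3>\lcm(a_3,a_4)-a_3$, so it lies in $\sg{3,4}$. Hence $d\in\sg J$, a contradiction.

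\subsubsection{The indices $3$ and $4$ have no common target}
We renumber $J$ so that $a_1,a_2,a_3$ divide $N$ and not $N'$, while $N'=ha_4$ for an integer $h\ge2$. Set $b=a_y$ and $g=\gcd(a_1,a_2,a_3)$. At least one of the three pairs in $\{1,2,3\}$ does not have $y'$ as a companion.

In fact $y'$ is a companion of at most one pair. For if it were a companion of $\{1,3\}$ and $\{2,3\}$, then $\{1,2\}$ would have a companion in $J$, so $k_1,k_2$ would be coprime, and~\eqref{eq!lcm} would give $a_3\mid N'$. By size, at most one pair has the remaining member of $\{1,2,3\}$ as a companion. So $4$ is a companion of some pair, say $\{1,3\}$. Then $k_1,k_3$ are coprime, and since $ha_4<d$,
\begin{equation}\label{eq!a4}
a_4=b+\alpha a_1+\beta a_3\quad\text{with }\alpha,\beta\ge1\text{ and }h(\alpha a_1+\beta a_3)<N.
\end{equation}

Suppose first that $4$ is a companion of no other pair. Exchanging $1$ and $3$ if necessary, $3$ is a companion of $\{1,2\}$ and $y'$ is a companion of $\{2,3\}$. So $k_1$ is coprime to $k_2$ as well, and $a_3=b+\alpha_0a_1+\beta_0a_2$ with $\alpha_0,\beta_0\ge1$. Now $g$ divides $b$, hence $a_4$, and so $g=1$. Thus $g_{23}=k_1$, and $a_1$ is a unit modulo $k_1$. Modulo $k_1$ we have
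\[
d\equiv-\alpha_0a_1,\qquad a_4\equiv(\alpha-\alpha_0)a_1,\qquad ha_4=N'\equiv0.
\]
By~\eqref{eq!a4} and $\alpha_0a_1<a_3$, both $h\alpha$ and $h\alpha_0$ are less than $k_1$. So $\alpha=\alpha_0$, and $m_1=k_1$. Then~\eqref{eq!eps} says that $k_1$ divides $\alpha_0+\varepsilon_1$, which is impossible because $1\le\alpha_0<k_1/2$.

Suppose instead that $4$ is a companion of a second pair, which we may take to be $\{2,3\}$. Then $k_3$ is coprime to $k_1$ and $k_2$, and $g_{12}=gk_3$. Let $r=\gcd(k_1,k_2)$. By~\eqref{eq!lcm}, $d-a_4$ is a multiple of $N/rk_3$. It is not a multiple of $a_3$, so $r>1$. Therefore $\{1,2\}$ has no companion in $J$, and $g_{12}\mid N'$. Moreover $\alpha/k_1=1-\beta/k_3-(d-a_4)/N$ has denominator dividing $\gcd(k_1,rk_3)=r$, so
\begin{equation}\label{eq!big}
\alpha a_1\ge N/r=\lcm(a_1,a_2).
\end{equation}

Write $m=m_3=\gcd(g_{12},a_4)$. From $g_{12}\mid ha_4$ we get $gk_3\le mh$, and $h\beta<k_3$ by~\eqref{eq!a4}; hence $g\beta<m$. Modulo $m$ we have $0\equiv a_4\equiv d+\beta a_3$, so $m\mid\beta+\varepsilon_3$ by~\eqref{eq!eps}. These force
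\[
g=1,\qquad m=\beta+1,\qquad\varepsilon_3=1.
\]
So $g_{12}=k_3$, and there is a unique $0\le e<k_3$ with $d\equiv ea_3\pmod{k_3}$. It satisfies $e\equiv1\equiv k_3-\beta\pmod m$. If $e=k_3-\beta$ then $k_3\mid a_4$, so that $k_3=m=\beta+1$, contrary to $2\beta\le h\beta<k_3$. Hence $e<k_3-m$, and by~\eqref{eq!a4} and~\eqref{eq!big},
\[
d-ea_3>ma_3\ge N/h>\alpha a_1\ge\lcm(a_1,a_2).
\]
As $d-ea_3$ is a multiple of $g_{12}$, it lies in $\sg{1,2}$, and $d\in\sg J$. This contradiction completes the proofs of Theorems~\ref{thm!defectsix} and~\ref{thm!six}.

\subsection{Larger defect}
The polynomial $\chi_W$ is multiplicative when lists of weights of the same degree are concatenated. So $\rho_k\ge0$ whenever the weights can be partitioned into regular systems, each having defect at most one or at most six members.

For other systems the method meets a real obstacle. If $X$ fails to be quasismooth along a curve, the difference $v^p(d)-e^p(X)$ involves the degree of $\cO(d)$ on that curve. It is then no longer determined by local models, and changes when $d$ is replaced by $D$. A proof in general would need some substitute for Lemma~\ref{lem!local}.

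\end{document}
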